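\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}_G}
\newcommand{\lo}{\mathcal{N}^{\prec}}
\newcommand{\hi}{\mathcal{N}^{\succ}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\title{The shape parameter domain of the Wishart distributions\\
for decomposable covariance graph models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Khare and Rajaratnam [\textit{Ann. Statist.} \textbf{39} (2011) 514--555]
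introduced conjugate Wishart priors, with one shape parameter per vertex, for
Gaussian covariance graph models with a decomposable graph. They gave a
sufficient condition for these priors to be proper and left the necessary
conditions open. We study the exact domain of the shape parameters. First, we
give a necessary and sufficient condition for every decomposable graph and
every perfect ordering. It describes the domain as an open polyhedron, cut out
by linear inequalities with nonnegative integer coefficients whose right-hand
sides are given by dimensions of explicit algebraic sets. Second, we prove a
converse: within any bounded window, every polyhedron of this kind is a
translated slice of the domain of some graph. Hence no criterion with bounded
coefficients can exist. Third, we find the exact range of each shape parameter
in terms of a matching number, and we weaken the earlier sufficient condition
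in every case where it was not already known to be necessary. Fourth, we write
down the whole domain combinatorially for graphs whose separators have at most
two vertices, and for strongly chordal graphs with a strong elimination
ordering. For the latter we also evaluate the normalizing constant when the
scale matrix is diagonal.
\end{abstract}

\section{Introduction}

Sparse models make it possible to estimate a covariance matrix when the
variables are many and the observations are few. In a Gaussian covariance graph
model \cite{CW}, the missing edges of a graph $G$ mark the zeros of the
covariance matrix $\Sigma$. A Bayesian analysis of such a model needs a prior on
the positive definite matrices with these zeros. To choose a diffuse prior, or
to compare models by marginal likelihood, one must know which members of a
family of priors are proper.

For decomposable $G$, Khare and Rajaratnam \cite{KR} constructed a conjugate
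family with a scale matrix $U$ and a shape parameter $\alpha_j$ for each vertex
$j$. It contains the one-parameter family of Silva and Ghahramani \cite{SG}.
Theorem~1 of \cite{KR} states that the prior is proper if
\begin{equation}\label{eq:KR}
\alpha_j>p_j+2\qquad\text{for all }j,
\end{equation}
where $p_j$ is the number of neighbors of $j$ that precede it. Corollary~3 of
that paper shows that \eqref{eq:KR} is also necessary when $G$ is homogeneous
and suitably ordered. The necessary conditions for other decomposable graphs
were posed there as an open problem. The aim of the present paper is to solve
this problem.

Related questions have been studied for concentration graph models. Letac and
Massam \cite{LM} treated homogeneous graphs and the four-chain in detail and
made a conjecture for general decomposable graphs, which Ben-David and
Rajaratnam \cite{BR} disproved. That conjecture concerns the parameters for
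which an integral converges and is also a power function of the scale matrix.
The Riesz integrals of Andersson and Klein \cite{AK}, and those of Graczyk, Ishi
and Mamane \cite{GIM} for paths, converge on explicit orthants. They differ from
the integral of \cite{KR} by a product of overlapping principal minors, and this
product is the source of the difficulty here.

Theorem~\ref{th:main} below gives a necessary and sufficient condition for all
decomposable graphs. Its proof adapts a method from singularity theory, in which
integrability is read from the dimensions of spaces of arcs. The method is due
to Musta\c{t}\u{a} \cite{Mu} and Ein, Lazarsfeld and Musta\c{t}\u{a} \cite{ELM},
and it rests on the change of variables formula of Kontsevich and of Denef and
Loeser \cite{DL}. See \cite{LiM} for the polyhedra that arise with several
exponents and \cite{Ja} for the real case. One would like to replace the
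resulting criterion by one inequality for each vertex, or for each set of
vertices. Theorem~\ref{th:univ} shows that this is impossible in general.
Theorems \ref{th:bounds}--\ref{th:strong} give the combinatorial statements that
do hold: sharp bounds on each parameter for every graph, and the full domain for
two large classes. We also answer, in the negative, the question of \cite{KR}
whether their hyper-Markov property extends beyond the homogeneous case.

Section~\ref{sec:prelim} fixes notation and derives the integral formulas that
we use. Section~\ref{sec:exist} contains the results for arbitrary decomposable
graphs. Sections \ref{sec:small} and \ref{sec:strong} treat graphs with small
separators and strongly chordal graphs, and Section~\ref{sec:ex} gives examples.
The two longest proofs are in the Appendix.

\section{Preliminaries}\label{sec:prelim}

We write $\N=\{0,1,2,\dots\}$, and $\be_j$ for the $j$th coordinate vector.

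\subsection{Decomposable graphs and vertex ordering}

Let $G=(V,E)$ be a decomposable graph with $V=\{1,\dots,m\}$ and $\ell$ edges.
Put
\[
\lo(j)=\{i<j:(i,j)\in E\},\quad \hi(j)=\{k>j:(j,k)\in E\},\quad
p_j=|\lo(j)|,\quad n_j=|\hi(j)|.
\]
Let $\mathcal L_G\cong\R^\ell$ be the set of unit lower-triangular matrices $L$
with $L_{kj}=0$ whenever $k>j$ and $(j,k)\notin E$. We assume throughout that
the ordering is perfect, that is, every $\hi(j)$ is complete. This is the
condition $V\in S_D$ of \cite{KR}. Under it, the modified Cholesky decomposition
$\Sigma=LDL^T$ parametrizes the model by $L\in\mathcal L_G$ and a positive
diagonal matrix $D$. The stronger condition $V\in S_H$ of \cite{KR} says that
$\mathcal L_G$ is also closed under inversion. Equivalently, every
$i\in\lo(j)$ is adjacent to every $k\in\hi(j)$, for all $j$. Such an ordering
exists exactly when $G$ is homogeneous.

For $i\in\lo(j)$, define
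\[
T_{ij}=\{k\in\hi(j):(i,k)\in E\}=\{k\in\hi(i):k>j\}.
\]
The two sets agree because $\hi(i)$ is complete. Let $\mu_j$ be the largest $r$
for which there are distinct $i_1,\dots,i_r\in\lo(j)$ and distinct
$k_1,\dots,k_r\in\hi(j)$ with $(i_a,k_a)\notin E$ for all $a$. Thus $\mu_j$ is
the matching number of the bipartite graph of missing edges between $\lo(j)$ and
$\hi(j)$. Define $\lambda_j$ in the same way, with the stronger requirement that
$(i_a,k_b)\notin E$ for all $b\le a$. Then
$\min(1,\mu_j)\le\lambda_j\le\mu_j$, and $V\in S_H$ if and only if all $\mu_j$
vanish.

\subsection{The covariance Wishart distributions}

For positive definite $U$ and $\alpha\in\R^m$, let
\[
z_G(U,\alpha)=\int \exp\{-\tfrac12\tr((LDL^T)^{-1}U)\}
\prod_{j=1}^mD_{jj}^{-\alpha_j/2}\,dL\,dD .
\]
When this is finite, the normalized integrand is the prior $\pi_{U,\alpha}$ of
\cite{KR}. We use the notation
\[
s_j=\alpha_j-2,\qquad N=L^{-1},\qquad Q_j(L)=N_{j\cdot}UN_{j\cdot}^T .
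\]
The trace equals $\sum_jQ_j(L)/D_{jj}$, and $Q_j(L)/\|N_{j\cdot}\|^2$ lies
between the extreme eigenvalues of $U$. Integrating out $D$, as in \cite{KR},
we see that $z_G(U,\alpha)<\infty$ if and only if
\begin{equation}\label{eq:rows}
s_j>0\ \text{ for all } j\qquad\text{and}\qquad
\int_{\mathcal L_G}\prod_{j=1}^m\|N_{j\cdot}\|^{-s_j}\,dL<\infty .
\end{equation}
Hence the domain $\A=\{\alpha:z_G(U,\alpha)<\infty\}$ does not depend on $U$.

\subsection{Two integral formulas}

Let $\xi_j=D_{jj}^{-1/2}$, and let $v_j$ be the $j$th column of $D^{-1/2}L^{-1}$.
For $T\subseteq V$, let $H(T)$ be the span of the vectors $v_k$, $k\in T$, and
let $\vol(T)$ be the square root of their Gram determinant, with
$\vol(\emptyset)=1$. Put $H_j=H(\hi(j))$. The $j$th column of the identity
$(D^{-1/2}L^{-1})L=D^{-1/2}$ reads
\[
v_j=\xi_j\be_j+g_j,\qquad g_j=-\sum_{k\in\hi(j)}L_{kj}v_k\in H_j,\qquad
H_j\perp\be_j .
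\]
In particular, $\xi_j\le\dist(v_j,H(T))\le\|v_j\|$ for $T\subseteq\hi(j)$.

\begin{lemma}\label{le:col}
Let $dg_j$ be Lebesgue measure on $H_j$, and let
\[
\varphi_j=\xi_j^{s_j-1}e^{-\|v_j\|^2/2}\prod_{i\in\lo(j)}\dist(v_j,H(T_{ij}))^{-1}.
\]
Then, as iterated integrals with $j=1$ innermost,
\begin{equation}\label{eq:col}
2^{-m}z_G(I,\alpha)
=\int\prod_{j=1}^m\frac{\xi_j^{s_j-1}e^{-\|v_j\|^2/2}}{\vol(\hi(j))}\,d\xi_j\,dg_j
=\int\prod_{j=1}^m\varphi_j\,d\xi_j\,dg_j .
\end{equation}
\end{lemma}

\begin{proof}
We have $\tr((LDL^T)^{-1})=\sum_j\|v_j\|^2$ and
$D_{jj}^{-\alpha_j/2}dD_{jj}=2\xi_j^{s_j-1}d\xi_j$. Given $v_{j+1},\dots,v_m$,
the linear map from the free entries of the $j$th column of $L$ to $g_j$ has
Jacobian $\vol(\hi(j))$. This proves the first equality. The second follows from
the Gram--Schmidt formula
$\vol(\hi(i))=\prod_{j\in\hi(i)}\dist(v_j,H(T_{ij}))$.
\end{proof}

Without its denominators, the first integral in \eqref{eq:col} would be a Riesz
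integral of the kind studied in \cite{AK,GIM}. The function $\varphi_j$ depends
only on $v_j,\dots,v_m$. We write $\Phi_j=\int\varphi_j\,d\xi_j\,dg_j$, which is
a function of $v_{j+1},\dots,v_m$. The next lemma evaluates $\Phi_j$ when the
subspaces in $\varphi_j$ are nested, with codimensions $c_i$ in $H_j$.

\begin{lemma}\label{le:flag}
Let $c_1,\dots,c_p\in\{0,\dots,n\}$ and $r_c=|\{i:c_i\le c\}|$. The integral
\[
\int_0^\infty\!\!\int_{\R^n}\xi^{s-1}e^{-(\xi^2+\|x\|^2)/2}
\prod_{i=1}^p(\xi^2+x_1^2+\dots+x_{c_i}^2)^{-1/2}\,dx\,d\xi
\]
is finite if and only if $s>r_c-c$ for $c=0,\dots,n$. It then equals
\[
2^{(s+n-p)/2-1}\,\pi^{n/2}\,\Gamma\Bigl(\frac{s+n-p}2\Bigr)
\prod_{c=0}^{n-1}\frac{\Gamma((s+c-r_c)/2)}{\Gamma((s+c+1-r_c)/2)} .
\]
\end{lemma}

\begin{proof}
The integral diverges if $s\le0$. For $s>0$, take $\xi^2\sim\chi^2_s$ and an
independent standard normal vector $x$, and put
$R_c=\xi^2+x_1^2+\dots+x_c^2$. The integral is
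$2^{s/2-1}\Gamma(s/2)(2\pi)^{n/2}$ times the mean of
$R_n^{-p/2}\prod_{c<n}(R_c/R_{c+1})^{-r_c/2}$. The variables
$R_n\sim\chi^2_{s+n}$ and $R_c/R_{c+1}\sim\mathrm{Beta}((s+c)/2,1/2)$ are
independent. Multiplying their moments gives both claims.
\end{proof}

\section{Existence of the normalizing constant}\label{sec:exist}

\subsection{A necessary and sufficient condition}

Let $w\in\N^m$ and $|w|=\sum_jw_j$. Consider matrices $L(t)$ with the pattern of
$\mathcal L_G$ whose $\ell$ free entries are real Laurent polynomials of the
form $\sum_{k=-|w|}^{|w|-1}c_kt^k$. Let $\mathcal Y_w$ be the set of those
$L(t)$ such that, for every $j$, the entries in row $j$ of $L(t)^{-1}$ have
poles of order at most $w_j$ at $t=0$. The entries of $L^{-1}$ are polynomials
in those of $L$, so $\mathcal Y_w$ is a real algebraic subset of
$\R^{2\ell|w|}$ with explicit equations. Define
\[
d_G(w)=\dim\mathcal Y_w-\ell|w| .
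\]
This integer is nonnegative, because $\mathcal Y_w$ contains all $L(t)$ without
negative powers of $t$.

\begin{theorem}\label{th:main}
Let $G$ be any decomposable graph with $V\in S_D$, and let $U$ be positive
definite. Then $z_G(U,\alpha)<\infty$ if and only if
\begin{equation}\label{eq:main}
\sum_{j=1}^mw_j(\alpha_j-2)>d_G(w)\qquad\text{for all }w\in\N^m\setminus\{0\}.
\end{equation}
Finitely many of these inequalities imply all the others, and such a finite list
can be computed from $G$. In particular, $\A$ is an open polyhedron.
\end{theorem}

The proof is given in the Appendix. As an illustration, take the path
$1-2-3-4$, with free entries $x_1,x_2,x_3$. Up to sign, the rows of $L^{-1}$
contain $x_1$; then $x_2,x_1x_2$; then $x_3,x_2x_3,x_1x_2x_3$. A count of
coefficients gives $d_G(w)=w_4$. So the domain is
$\alpha_1,\alpha_2,\alpha_3>2$, $\alpha_4>3$, whereas \eqref{eq:KR} also asks
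for $\alpha_2,\alpha_3>3$.

In this example the vectors $w=\be_j$ suffice. The next theorem shows that in
general the inequalities can be arbitrary.

\begin{theorem}\label{th:univ}
Let $u^{(1)},\dots,u^{(K)}\in\N^r\setminus\{0\}$, $b_1,\dots,b_K\in\mathbb Z$
and $R>0$. There exist a decomposable graph $G$ with $V\in S_D$, distinct
vertices $j_1,\dots,j_r$ and an integer vector $\alpha^0$ such that, for all
$\tau\in[-R,R]^r$,
\[
\alpha^0+\sum_{a=1}^r\tau_a\be_{j_a}\in\A
\quad\Longleftrightarrow\quad
\langle u^{(k)},\tau\rangle>b_k\ \text{ for }k=1,\dots,K .
\]
\end{theorem}

This proof is also in the Appendix. The graphs constructed there are split
graphs, that is, unions of a clique and an independent set.

\begin{remark}
Apply Theorem~\ref{th:univ} to the single inequality $\tau_1+q\tau_2>0$. Any
finite description of the resulting domain by linear inequalities must contain
two coefficients in the ratio $q$. Thus the vectors $w$ in \eqref{eq:main}
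cannot be restricted to indicators of sets of vertices, or to vectors whose
entries are bounded independently of $G$.
\end{remark}

\subsection{Sharp bounds for the individual parameters}

Although $\A$ can be complicated, its projection on each coordinate axis is
given by a bipartite matching.

\begin{theorem}\label{th:bounds}
Let $G$ be any decomposable graph with $V\in S_D$.
\begin{enumerate}
\item If $\alpha_j>p_j+2-\lambda_j$ for all $j$, then $\alpha\in\A$.
\item If $\alpha\in\A$, then $\alpha_j>p_j+2-\mu_j$ for all $j$.
\item Conversely, if $\alpha_j>p_j+2-\mu_j$ for one vertex $j$, and
$\alpha_k>p_k+2+\mu_j$ for all $k\ne j$, then $\alpha\in\A$.
\end{enumerate}
Hence $\{\alpha_j:\alpha\in\A\}=(p_j+2-\mu_j,\infty)$ for every $j$.
\end{theorem}

\begin{proof}
1. Take $i_a,k_a$ as in the definition of $\lambda_j$, and put
$F_a=\hi(j)\setminus\{k_1,\dots,k_a\}$. Then $T_{i_aj}\subseteq F_a$. In
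$\varphi_j$, replace $H(T_{i_aj})$ by $H(F_a)$ and all other $H(T_{ij})$ by
$H_j$. This can only increase $\Phi_j$. The new subspaces are nested, and
Lemma~\ref{le:flag} applies with $r_c=p_j-\lambda_j+\min(c,\lambda_j)$. So
$\Phi_j$ is bounded by a constant when $s_j>p_j-\lambda_j$. Now integrate
\eqref{eq:col} in the order $j=1,\dots,m$.

2. By K\"onig's theorem, the matching number of a bipartite graph is the
smallest size of a vertex cover. So there are $I_0\subseteq\lo(j)$ and
$K_0\subseteq\hi(j)$ with $|I_0|+|K_0|=\mu_j$ such that $T_{ij}$ contains
$F=\hi(j)\setminus K_0$ for all $i\notin I_0$. Replace $H(T_{ij})$ by $H(F)$ for
$i\notin I_0$, and by $\{0\}$ for $i\in I_0$. This can only decrease $\Phi_j$.
In Lemma~\ref{le:flag} we then have $r_c\ge p_j-|I_0|$ for $c=|K_0|$. So
$\Phi_j\equiv\infty$ when $s_j\le p_j-\mu_j$. Every $\Phi_i$ is bounded below by
a positive constant, since the distances in $\varphi_i$ are at most $\|v_i\|$.
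Therefore \eqref{eq:col} is infinite.

3. Write $\mu=\mu_j$. By part 1 we may assume $\mu\ge1$. Take $i_a,k_a$ as in
the definition of $\mu_j$, and let $u_a\in H_j$ be a unit normal to
$H(\hi(j)\setminus\{k_a\})$. Choose $\eta\in(0,1)$ with $s_j-p_j+\mu>\mu\eta$.
We have
\[
\dist(v_j,H(T_{i_aj}))\ge(\xi_j^2+\langle g_j,u_a\rangle^2)^{1/2}
\ge\xi_j^{\eta}\,|\langle g_j,u_a\rangle|^{1-\eta}.
\]
Bound the other distances below by $\xi_j$ and integrate over $\xi_j$. Let $\Delta$ be
the square root of the Gram determinant of $u_1,\dots,u_\mu$. Using
$x_a=\langle g,u_a\rangle$ as coordinates on their span, and
$\|g\|^2\ge\|x\|^2/\mu$, we obtain
\[
\Phi_j\le C\int_{H_j}e^{-\|g\|^2/2}\prod_{a=1}^\mu|\langle g,u_a\rangle|^{\eta-1}\,dg
\le C'/\Delta .
\]
The vector $v_{k_a}$ is orthogonal to $u_b$ for $b\ne a$. So the distance from
$u_a$ to the span of the other $u_b$ is at least
\[
\frac{|\langle u_a,v_{k_a}\rangle|}{\|v_{k_a}\|}
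=\frac{\vol(\hi(j))}{\|v_{k_a}\|\,\vol(\hi(j)\setminus\{k_a\})}
\ge\prod_{k\in\hi(j)}\frac{\xi_k}{\|v_k\|},
\]
by Hadamard's inequality and $\vol(T)\ge\prod_{k\in T}\xi_k$. It follows that
$\Phi_j\le C'\prod_{k\in\hi(j)}(\|v_k\|/\xi_k)^\mu$. Finally, for $k\ne j$ the
integral of $(\|v_k\|/\xi_k)^\mu\varphi_k$ over $(\xi_k,g_k)$ is bounded, because
$\varphi_k\le\xi_k^{s_k-p_k-1}e^{-\|v_k\|^2/2}$ and $s_k>p_k+\mu$. Hence
\eqref{eq:col} is finite.
\end{proof}

\subsection{Comparison with the homogeneous case}

Two properties were proved in \cite{KR} for $V\in S_H$. We show that neither
holds for any other perfect ordering.

\begin{cor}
Condition \eqref{eq:KR} is necessary for $z_G(U,\alpha)<\infty$ if and only if
$V\in S_H$. In general, the bound in \eqref{eq:KR} can be lowered by one
simultaneously at all vertices with $\mu_j\ge1$, and it cannot be lowered at any
other vertex.
\end{cor}

\begin{proof}
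Apply parts 1 and 2 of Theorem~\ref{th:bounds}, using
$\lambda_j\ge\min(1,\mu_j)$.
\end{proof}

The second property is the strong hyper-Markov property in the form given in
Corollary~1 of \cite{KR}: $D_{kk}$ is independent of the leading submatrix
$\Sigma_{\{1,\dots,k-1\}}$ for every $k$.

\begin{prop}
Suppose that $V\notin S_H$ and $\alpha\in\A$. There is a vertex $k$ such that,
for almost every $U$, $D_{kk}$ and $\Sigma_{\{1,\dots,k-1\}}$ are dependent under
$\pi_{U,\alpha}$.
\end{prop}

\begin{proof}
Choose $i<j<k$ with $(i,j),(j,k)\in E$ and $(i,k)\notin E$. Let $L'$ consist of
the first $k-1$ rows of $L$. It is a function of $\Sigma_{\{1,\dots,k-1\}}$.
Given $L'$, the density of $1/D_{kk}$ at $y$ is a constant multiple of
$y^{s_k/2-1}\mathbf E[Q_k^{s_k/2}e^{-yQ_k/2}\mid L']$. If $D_{kk}$ is independent
of $L'$, uniqueness of Laplace transforms shows that the conditional law of $Q_k$
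given $L'$ is almost surely constant. Since $L$ has a positive density and
$N_{k\cdot}=\be_k^T-\sum_{l\in\lo(k)}L_{kl}N_{l\cdot}$, the left endpoint of the
support of this law is
\[
\rho(L')=\min\bigl\{xUx^T:\ x\in\be_k^T+\operatorname{span}\{N_{l\cdot}:l\in\lo(k)\}\bigr\}.
\]
This function is continuous, so it must be constant.

Compare $L=I$ with $L=I-\be_j\be_i^T$. For
$U=I+\frac12(\be_i\be_k^T+\be_k\be_i^T)$, the first gives $\rho=1$. The second
gives $\rho\le7/8$, as the choice $x^T=\be_k-\frac14(\be_i+\be_j)$ shows. Both
values of $\rho$ are rational functions of $U$, so they differ for almost every
$U$.
\end{proof}

\section{The special case of graphs with small separators}\label{sec:small}

In this section we assume that any two nonadjacent vertices have at most two
common neighbors. This holds whenever all separators of $G$ have at most two
vertices, and in particular whenever all cliques have at most three. The perfect
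ordering is arbitrary.

If $k\in\hi(j)\setminus T_{ij}$, then $\{j\}\cup T_{ij}$ consists of common
neighbors of the nonadjacent vertices $i$ and $k$. So each $T_{ij}$ either equals
$\hi(j)$ or has at most one element. Define, for $k\in\hi(j)$,
\[
f_j=|\{i\in\lo(j):T_{ij}=\hi(j)\}|,\qquad
\nu_{jk}=|\{i\in\lo(j):T_{ij}=\{k\}\ne\hi(j)\}| .
\]
For $B\subseteq V$, let $\nu(B)$ be the sum of $\nu_{jk}$ over the edges with
both ends in $B$.

\begin{theorem}\label{th:small}
Under the above assumption, $\alpha\in\A$ if and only if
\begin{equation}\label{eq:vertex}
\alpha_j>2+\max(f_j,\,p_j-n_j)\qquad\text{for all }j
\end{equation}
and, for every connected set $B\subseteq V$ with $|B|\ge2$,
\begin{equation}\label{eq:cluster}
\sum_{j\in B\setminus\{\max B\}}(\alpha_j+n_j-f_j-3)>\nu(B).
\end{equation}
\end{theorem}

\begin{proof}
Write $v_j=\rho_ju_j$ with $\|u_j\|=1$. Let $\theta_{jk}$ be the sine of the
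angle between $u_j$ and $u_k$; this is a metric on lines. In polar coordinates
on $\R\be_j\oplus H_j$,
\[
\varphi_j\,d\xi_j\,dg_j=\rho_j^{s_j+n_j-p_j-1}e^{-\rho_j^2/2}\,d\rho_j\cdot
\langle u_j,\be_j\rangle^{s_j-f_j-1}\prod_{k\in\hi(j)}\theta_{jk}^{-\nu_{jk}}\,du_j,
\]
where $du_j$ is surface measure on a hemisphere of dimension $n_j$. The spaces
$H_i$ depend only on the directions. Since $\theta_{jk}\le1$, and $f_j=p_j$ when
$n_j=0$, condition \eqref{eq:vertex} is necessary.

Assume \eqref{eq:vertex}. Draw $u_m,\dots,u_1$ in turn, with densities
proportional to $\langle u_j,\be_j\rangle^{s_j-f_j-1}$. Then $z_G(I,\alpha)$ is
a positive multiple of $\mathbf EW$, where $W=\prod\theta_{jk}^{-\nu_{jk}}$. For
$n_j\ge1$, put $\kappa_j=s_j-f_j+n_j-1>0$, which is the summand in
\eqref{eq:cluster}. As in the proof of Lemma~\ref{le:flag},
\begin{equation}\label{eq:beta}
\theta_{jk}^2\mid u_{j+1},\dots,u_m\ \sim\ \mathrm{Beta}(\kappa_j/2,1/2)
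\qquad\text{for }k\in\hi(j).
\end{equation}

If $B$ is connected, every $j\in B\setminus\{\max B\}$ has a neighbor
$k(j)>j$ in $B$. Otherwise a shortest path in $B$ from $j$ to $\max B$ would
have an interior vertex smaller than its two neighbors on the path. These would
be adjacent, which is impossible on a shortest path.

\emph{Necessity of \eqref{eq:cluster}.} Let $\Omega_\epsilon$ be the event that
$\theta_{j,k(j)}\le\epsilon$ for all $j\in B\setminus\{\max B\}$. By
\eqref{eq:beta}, its probability is of exact order $\epsilon^{\sum\kappa_j}$ as
$\epsilon\to0$, with the sum taken over these $j$. On this event,
$W\ge(m\epsilon)^{-\nu(B)}$. If $\mathbf EW<\infty$, then
$\mathbf E[W1_{\Omega_\epsilon}]\to0$, which forces \eqref{eq:cluster}.

\emph{Sufficiency.} We count powers at each scale, as is usual for Feynman
integrals. Choose $\beta_j\in(0,\kappa_j)$ so close to $\kappa_j$ that
$\sum_{j\in B\setminus\{\max B\}}\beta_j\ge\nu(B)$ for all connected $B$. Put
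$\delta_j=\min_{k\in\hi(j)}\theta_{jk}$. For $\epsilon\in(0,1)$, consider the
components $B$ of the graph formed by the edges with $\theta_{jk}\le\epsilon$.
Any $j\in B\setminus\{\max B\}$ has $\delta_j\le\theta_{j,k(j)}\le m\epsilon$.
Summing over the components gives
\[
\sum_{j<k,\ (j,k)\in E}\nu_{jk}1\{\theta_{jk}\le\epsilon\}
\le\sum_{j:\,n_j\ge1}\beta_j1\{\delta_j\le m\epsilon\}.
\]
Integrate against $d\epsilon/\epsilon$ over $(0,1)$ to get
$W\le\prod_j(m/\delta_j)^{\beta_j}$. By \eqref{eq:beta}, the conditional mean of
$\delta_j^{-\beta_j}$ given $u_{j+1},\dots,u_m$ is bounded. Hence
$\mathbf EW<\infty$.
\end{proof}

\section{The special case of strongly chordal graphs: Closed form expressions}
\label{sec:strong}

Call a perfect ordering \emph{nested} if, for each $j$, the sets $T_{ij}$,
$i\in\lo(j)$, are totally ordered by inclusion. Every ordering in $S_H$ is
nested, but there are many others.

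Let $\mathcal N[i]$ consist of $i$ and its neighbors. A \emph{strong elimination
ordering} is one in which, for $i<i'$ and $j<k$, the relations
$j,k\in\mathcal N[i]$ and $j\in\mathcal N[i']$ imply $k\in\mathcal N[i']$. Such
an ordering is perfect. It is also nested, since $T_{ij}\subseteq T_{i'j}$ for
$i<i'$ in $\lo(j)$. The graphs that have a strong elimination ordering are the
strongly chordal graphs of Farber \cite{Fa}. They include trees, block graphs
and interval graphs.

\begin{theorem}\label{th:strong}
If the ordering is nested, then
\[
\A=\{\alpha:\ \alpha_j>p_j+2-\mu_j\text{ for all }j\}.
\]
Let $r_{jc}=|\{i\in\lo(j):|T_{ij}|\ge n_j-c\}|$. For $\alpha\in\A$ and diagonal
$U$, with $s_j=\alpha_j-2$,
\begin{equation}\label{eq:closed}
z_G(U,\alpha)=\prod_{j=1}^m\Biggl\{
\frac{2^{s_j/2}\,\pi^{n_j/2}\,\Gamma((s_j+n_j-p_j)/2)}{U_{jj}^{(s_j+n_j-p_j)/2}}
\prod_{c=0}^{n_j-1}\frac{\Gamma((s_j+c-r_{jc})/2)}{\Gamma((s_j+c+1-r_{jc})/2)}
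\Biggr\}.
\end{equation}
\end{theorem}

\begin{proof}
The subspaces $H(T_{ij})$ are nested, with codimensions $n_j-|T_{ij}|$ in $H_j$.
In a suitable orthonormal basis of $H_j$, $\Phi_j$ is therefore the integral of
Lemma~\ref{le:flag}, and it does not depend on $v_{j+1},\dots,v_m$. Thus
$z_G(I,\alpha)=2^m\prod_j\Phi_j$. This shows that $\A$ is a product of
half-lines, which Theorem~\ref{th:bounds} identifies. Since
$\sum_jn_j=\sum_jp_j$, it also gives \eqref{eq:closed} for $U=I$. For diagonal
$U$, the substitution $L\mapsto U^{1/2}LU^{-1/2}$, $D\mapsto UD$ produces the
factor $\prod_jU_{jj}^{(p_j-n_j-s_j)/2}$.
\end{proof}

\begin{remark}
If $V\in S_H$, then $r_{jc}=p_j$ and the inner product telescopes. Formula
\eqref{eq:closed} then agrees with Corollary~3 of \cite{KR}. For the path
$1-2-3-4$ with $\alpha=(4,4,4,4)$, which \cite{KR} use to illustrate the
difficulty of the integral, it gives $z_G(I,\alpha)=64\pi$.
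\end{remark}

\section{Examples}\label{sec:ex}

\subsection{Trees and banded matrices}

Every perfect ordering of a tree is nested, and $\mu_j=\min(1,p_j)$ for $j<m$.
The prior is therefore proper if and only if $\alpha_m>\deg(m)+2$ and
$\alpha_j>\max(2,\deg(j))$ for all $j<m$.

Next let $(i,j)\in E$ when $0<|i-j|\le b$, where $b\le m-1$. The natural ordering
is nested, and $\mu_j=\max(0,p_j+n_j-b)$. The prior is proper if and only if
\[
\alpha_j>2+\max(0,\,j+b-m)\qquad\text{for all }j .
\]
Condition \eqref{eq:KR} asks instead for $\alpha_j>2+\min(b,j-1)$. At every
vertex with $b<j\le m-b$, the bound drops from $b+2$ to $2$.

\subsection{The yeast graph}

The genomics example of \cite{KR} has eight vertices. In the first ordering used
there, the missing edges join $1$ to $3,5,6,7$ and $2$ to $5,6,7$. This ordering
is nested, with $p=(0,1,1,3,2,3,4,7)$ and $\mu=(0,1,1,2,0,0,0,0)$. The domain is
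$\alpha>(2,2,2,3,4,5,6,9)$, coordinatewise, while \eqref{eq:KR} requires
$\alpha>(2,3,3,5,4,5,6,9)$.

\subsection{A domain that is not an orthant}

Take the triangle $\{3,4,5\}$, join $1$ to $3$ and $4$, and join $2$ to $3$ and
$5$. In Theorem~\ref{th:small} we have $f=(0,0,0,1,3)$ and $\nu_{34}=\nu_{35}=1$,
and all other $\nu_{jk}$ vanish. The domain is
\[
\alpha_1,\alpha_2,\alpha_3>2,\qquad\alpha_4>3,\qquad\alpha_5>5,\qquad
\alpha_3+\alpha_4>6 .
\]
Here $\lambda_3=1$ and $\mu_3=2$, and the domain lies strictly between the two
orthants of Theorem~\ref{th:bounds}.

\section{Closing remarks}

Theorem~\ref{th:main} determines the proper covariance Wishart priors for every
decomposable graph, and Theorem~\ref{th:univ} shows that the inequalities
involved can be arbitrary. Outside the classes of Sections \ref{sec:small} and
\ref{sec:strong}, the exact criterion is algebraic rather than combinatorial,
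and we do not claim that it is efficient. For practical use,
Theorem~\ref{th:bounds} gives an explicit orthant inside the domain and the
smallest orthant containing it. We leave two questions open.
\begin{itemize}
\item How large must $|w|$ be in \eqref{eq:main}, as a function of $m$?
\item Can membership of a rational vector in $\A$ be decided in polynomial time?
\end{itemize}

\appendix
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\begin{proof}[Proof of Theorem \ref{th:main}]
If $\ell=0$, then $d_G\equiv0$ and the claim follows from \eqref{eq:rows}. Assume
$\ell\ge1$.

\emph{Step 1: Local monomial form.} We use Hironaka's theorem \cite{Hi} in the
following form. Let $X$ be a projective variety over $\R$ with a smooth dense
open subset $X^0$. Then there are a smooth projective variety $Y$ over $\R$ and a
morphism $Y\to X$ that is an isomorphism over $X^0$, such that $Y\setminus X^0$
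is a divisor with simple normal crossings.

Take for $X^0\cong\mathbb A^\ell$ the graph of the map
$L\mapsto([N_{1\cdot}],\dots,[N_{m\cdot}])$, and for $X$ its closure in
$\mathbb P^\ell\times(\mathbb P^{m-1})^m$. Let $F_k$ denote the components of
$Y\setminus X^0$ that have real points. Each $[N_{j\cdot}]$ extends to a morphism
on $Y$, we have $N_{jj}=1$, and the form $dL$ has no zeros or poles on $X^0$. So
the compact manifold $Y(\R)$ is covered by finitely many charts of the following
kind. The coordinates $y$ are regular functions that map the chart onto an open
cube $O$ centered at $0$. The $F_k$ that meet the chart are coordinate
hyperplanes, which we denote by $y_k=0$, $k\in\Lambda$. Off these hyperplanes,
$L=\phi(y)$ and
\begin{equation}\label{eq:mono}
N_{j\cdot}=h_j(y)\prod_{k\in\Lambda}y_k^{-a_{kj}},\qquad
\det\phi'(y)=h_0(y)\prod_{k\in\Lambda}y_k^{-b_k-1}.
\end{equation}
Here the vectors $h_j$ and the scalar $h_0$ are analytic, semialgebraic and
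nowhere zero near the closed cube. The vector $a_k=(a_{kj})_j\in\N^m$ and the
integer $b_k$ depend only on $F_k$. Moreover $a_k\ne0$. Otherwise the entries of
$L$, which are polynomials in those of $N$, would be regular at the generic point
of $F_k$, and that point would lie in $X^0$.

In such a chart the integrand in \eqref{eq:rows} is comparable to
$\prod_k|y_k|^{\langle s,a_k\rangle-b_k-1}$. Hence
\begin{equation}\label{eq:div}
\alpha\in\A\quad\Longleftrightarrow\quad s_j>0\text{ for all }j
\ \text{ and }\ \langle s,a_k\rangle>b_k\text{ for all }k .
\end{equation}

\emph{Step 2: Cylinders.} Let $\mathbb K=\R((t))$ and $\cO=\R[[t]]$. Call
$Z\subseteq\mathbb K^\ell$ a cylinder if, for some $M$, it is contained in
$t^{-M}\cO^\ell$, it is invariant under translation by $t^M\cO^\ell$, and
$Z/t^M\cO^\ell$ is semialgebraic. The number
$\delta(Z)=\dim(Z/t^M\cO^\ell)-\ell M$ does not depend on $M$. For a finite
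union of cylinders, $\delta$ is the maximum of the individual values.

Let $Z_w$ be the set of $L\in\mathbb K^\ell$ for which
$P=\operatorname{diag}(t^{w_j})L^{-1}$ has entries in $\cO$. Since
$\det P=t^{|w|}$ and $L=P^{-1}\operatorname{diag}(t^{w_j})$, we have
$Z_w\subseteq t^{-|w|}\cO^\ell$. If $L\in Z_w$ and $\Delta\in t^{|w|}\cO^\ell$,
then $\Delta N$ is strictly lower-triangular with entries in $\cO$. The identity
$(L+\Delta)^{-1}=N(I+\Delta N)^{-1}$ then shows that $L+\Delta\in Z_w$. So $Z_w$
is a cylinder and $\delta(Z_w)=d_G(w)$.

For a chart and $n\in\N^\Lambda$, let
\[
C=\{y\in\cO^\ell:\ y(0)\in O,\ \ord y_k=n_k\text{ for }k\in\Lambda\}.
\]
Then $\delta(C)=-\sum_kn_k$. Analytic functions are evaluated at $y\in C$ by
their Taylor series at $y(0)$. As $Y$ is projective, every $L\in\mathbb K^\ell$
extends to a unique $\cO$-point of $Y$. Hence $\phi$ is injective on each $C$,
and the sets $\phi(C)$ cover $\mathbb K^\ell$. By \eqref{eq:mono}, row $j$ of
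$\phi(y)^{-1}$ has pole order exactly $\sum_kn_ka_{kj}$. So $Z_w$ is the union of
those $\phi(C)$ with $\sum_kn_ka_k\le w$ coordinatewise. This union is finite
because $a_k\ne0$.

\emph{Step 3: Change of variables.} We claim that $\phi(C)$ is a cylinder with
$\delta(\phi(C))=\sum_kn_kb_k$. The argument is that of \cite{DL}. The map $\phi$
is an analytic map divided by a monomial in the $y_k$, $k\in\Lambda$. So for
$y\in C$, $M>\max_kn_k$ and $h\in t^M\cO^\ell$, we can write
\[
\phi(y+h)=\phi(y)+\phi'(y)\{h+R_y(h)\}.
\]
Here $R_y$ is a power series with terms of degree $q\ge2$ only. The coefficients
of degree $q$ have pole order at most $c(q+1)$, where $c$ does not depend on
$y\in C$. If also $M>3c$, then $R_y$ is a $t$-adic contraction of
$t^M\cO^\ell$, and $h\mapsto h+R_y(h)$ is a bijection of that set. Therefore
\[
\phi(y+t^M\cO^\ell)=\phi(y)+\phi'(y)\,t^M\cO^\ell .
\]
For large $M'$ and all $y\in C$, the module $\phi'(y)t^M\cO^\ell$ contains
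$t^{M'}\cO^\ell$. By \eqref{eq:mono}, the quotient has real dimension
\[
\ell(M'-M)-\ord\det\phi'(y)=\ell(M'-M)+\sum_kn_k(b_k+1).
\]
The class of $\phi(y)$ modulo $t^{M'}$ is a semialgebraic function of finitely
many coefficients of $y$, so $\phi(C)$ is a cylinder. By injectivity,
$\phi^{-1}$ induces a semialgebraic surjection from $\phi(C)/t^{M'}\cO^\ell$ to
$C/t^M\cO^\ell$, and its fibers are affine spaces of the displayed dimension.
Adding the dimensions of base and fiber gives
$\delta(\phi(C))=\delta(C)+\sum_kn_k(b_k+1)$, which is the claim.

\emph{Step 4: Conclusion.} Steps 2 and 3 show that
\[
d_G(w)=\max\Bigl\{\sum_kn_kb_k:\ \sum_kn_ka_k\le w\Bigr\},
\]
where the maximum is over all charts and all $n\in\N^\Lambda$. Suppose that
$\alpha\in\A$ and $w\ne0$, and take a maximizing $n$. If $n=0$, then
$\langle s,w\rangle>0=d_G(w)$. Otherwise \eqref{eq:div} gives
$\langle s,w\rangle\ge\sum_kn_k\langle s,a_k\rangle>d_G(w)$. So \eqref{eq:main}
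holds.

Conversely, $d_G(\be_j)\ge0$ and $d_G(a_k)\ge b_k$. Thus the finitely many
inequalities \eqref{eq:main} with $w=\be_j$ or $w=a_k$ imply \eqref{eq:div}. The
vectors $a_k$ are computable because resolution of singularities is algorithmic
\cite{BM}, and each $d_G(w)$ is computable by quantifier elimination over $\R$.
\end{proof}

The proof of Theorem~\ref{th:univ} rests on the following construction.

\begin{lemma}\label{le:gadget}
Let $J$ be a finite set, let $\mathcal T$ be a nonempty finite list of ordered
triples of distinct elements of $J$, and let $R'>0$. There are a split graph $G$
with $J\subseteq V$ and $V\in S_D$, and an integer vector $\alpha^*$, with the
following property. For $\sigma\in(0,R']^J$, the vector
$\alpha^*+\sum_{j\in J}\sigma_j\be_j$ lies in $\A$ if and only if
\begin{equation}\label{eq:min}
\sum_{j\in J}\sigma_jw_j>\sum_{(j,k,l)\in\mathcal T}\min(w_j,\,w_k+w_l)
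\qquad\text{for all nonzero }w\in[0,\infty)^J .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: An auxiliary integral.} Let $X$ be a matrix with row set $J$ and a
column set $A$ that contains two new columns $a,b$ for each triple $(j,k,l)$ of
the list. The free entries in these two columns are $X_{jb},X_{ja},X_{kb},X_{la}$,
and their other entries are zero. To the triple we attach the rectangles
$\{j,k\}\times\{a,b\}$ and $\{j,l\}\times\{a\}$. Denote all these rectangles by
$J_h\times A_h$, and the corresponding submatrices by $X^{(h)}$. Put
\[
\Psi(\sigma)=\int\prod_{j\in J}(1+\|X_{j\cdot}\|^2)^{-\sigma_j/2}
\prod_h\det(I+X^{(h)}X^{(h)T})^{-1/2}\,dX .
\]
We claim that $\Psi(\sigma)<\infty$ if and only if \eqref{eq:min} holds.

The two determinants of a triple are $X_{jb}^2+(1+X_{ja}^2)(1+X_{kb}^2)$ and
$1+X_{ja}^2+X_{la}^2$. Substitute $x_0,x_1,x_2,x_3$ for the values of
$\log(1+|\cdot|)$ at $X_{jb},X_{ja},X_{kb},X_{la}$. Let $M_j(x)$ be the largest
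of the new variables in row $j$, or $0$ if there is none. Then $\Psi$ is
comparable to the integral over $x\ge0$ of
$\exp\{\sum_{\mathcal T}\gamma-\sum_j\sigma_jM_j(x)\}$, where each triple
contributes
\begin{align*}
\gamma&=x_0+x_1+x_2+x_3-\max(x_0,x_1+x_2)-\max(x_1,x_3)\\
&=\min(x_0,x_1+x_2)+\min(0,x_3-x_1).
\end{align*}
The exponent is Lipschitz and positively homogeneous. So the integral is finite
if and only if the exponent is negative for all $x\ne0$.

We have $\gamma\le\min(x_0,x_2+x_3)$. Under the constraints $x_0,x_1\le w_j$,
$x_2\le w_k$, $x_3\le w_l$, the maximum of $\gamma$ is therefore
$\min(w_j,w_k+w_l)$; it is attained at $(w_j,\min(w_j,w_l),w_k,w_l)$. Different
triples involve different variables, and $\sigma>0$. The claim follows.

\emph{Step 2: The graph.} Let $\Pi_j\subseteq A$ be the set of columns of the
free entries in row $j$. Make $J\cup A$ a clique and add an independent set $I_0$,
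as follows.
\begin{itemize}
\item For each rectangle, add one vertex adjacent to $J_h\cup(A\setminus A_h)$.
\item For each $j\in J$, add $\nu$ vertices adjacent to $\{j\}\cup\Pi_j$. The
integer $\nu$ is chosen in Step 3.
\end{itemize}
List $I_0$ first, then $J$, then $A$. This ordering is perfect. Set
$\alpha^*_i=3$ for $i\in I_0$ and $\alpha^*_j=p_j-n_j+2$ for $j\in J$, so that
$\sigma_j=s_j+n_j-p_j$. The values $\alpha^*_a$, $a\in A$, will be large.

We use the first integral in \eqref{eq:col}. Integrating over $v_i$, $i\in I_0$,
gives a constant and leaves the factor $\vol(\hi(i))^{-1}$. For $j$ in the
clique, $H_j$ is spanned by the $\be_k$ with $k>j$, and
$\vol(\hi(j))=\prod_{k>j}\xi_k$. For $j\in J$, write $v_j=\xi_j\hat v_j$. The
power of $\xi_j$ in the integrand becomes $s_j-1+n_j-p_j=\sigma_j-1$, so
integration over $\xi_j$ gives a constant times $\|\hat v_j\|^{-\sigma_j}$. Let
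$B$ be the lower-triangular $A\times A$ matrix with columns $v_a$, $a\in A$. We
obtain
\[
z_G(I,\alpha)=c\int e^{-\|B\|_F^2/2}\prod_{a\in A}\xi_a^{s_a-1-c_a}\,F(B)\,dB,
\qquad
F(B)=\int\prod_{j\in J}\|\hat v_j\|^{-\sigma_j}
\prod_{i\in I_0}\widehat{\vol}(\hi(i))^{-1}\,d\hat v .
\]
Here $0<c<\infty$, $c_a$ is the number of clique vertices before $a$, and
$\widehat{\vol}$ is computed with $\hat v_j$ in place of $v_j$ for $j\in J$.

Let $\kappa=\max(\|B\|,\|B^{-1}\|)\ge1$. The linear map $I\oplus B$ carries the
vectors in $F(I)$ to those in $F(B)$. It changes each norm, each volume and the
measure $d\hat v$ by at most a fixed power of $\kappa$. Hence
$\kappa^{-q}F(I)\le F(B)\le\kappa^qF(I)$, with $q$ depending only on $G$ and
$R'$. Since $\|B^{-1}\|\le\|B\|^{|A|-1}/\prod_a\xi_a$, we can choose the integers
$\alpha_a^*$ so large that the outer integral converges with $\kappa^q$ in place
of $F(B)$. Then $z_G(I,\alpha)<\infty$ if and only if $F(I)<\infty$.

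\emph{Step 3: Comparison of $F(I)$ with $\Psi$.} Write
$\hat v_j=\be_j+X_{j\cdot}^T+y_j$, where $X_{j\cdot}$ holds the coordinates in
$\Pi_j$ and $y_j$ holds the remaining free coordinates. The $\nu$ vertices
attached to $\{j\}\cup\Pi_j$ contribute $(1+\|y_j\|^2)^{-\nu/2}$.

For the vertex of rectangle $h$, $\widehat{\vol}^{\,2}$ is the Gram determinant
of the $\hat v_j$, $j\in J_h$, after the coordinates in $A\setminus A_h$ are
deleted. This is the determinant of the quadratic form
\[
\zeta\mapsto\|Y_1\zeta\|^2+\|(X^{(h)T}+Y_2)\zeta\|^2,\qquad\zeta\in\R^{J_h}.
\]
The matrix $Y_1$ consists of columns of a unit triangular $J\times J$ matrix. The
off-diagonal entries of that matrix, and the nonzero entries of $Y_2$, are
coordinates of $y$. The inverse of the triangular matrix is polynomial in $y$. So
the form agrees with $\|\zeta\|^2+\|X^{(h)T}\zeta\|^2$ up to a factor bounded
above and below by fixed powers of $2+\|y\|$. Also
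$\|\hat v_j\|^2\ge1+\|X_{j\cdot}\|^2$. Therefore
\[
F(I)\le\Psi(\sigma)\int(2+\|y\|)^{q'}\prod_{j\in J}(1+\|y_j\|^2)^{-\nu/2}\,dy,
\]
where $q'$ does not depend on $\nu$ or $\sigma$. Fix $\nu$ so that the last
integral converges. Restricting to $\|y\|\le1$ gives $F(I)\ge c'\Psi(\sigma)$
with $c'>0$. Thus $F(I)$ and $\Psi(\sigma)$ are finite together, and Step 1
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:univ}]
Enlarge $R$ so that $|b_k|\le R$ for all $k$. We build a system of linear
equations, each of the form $w_j=w_k+w_l$ with $j,k,l$ distinct. Start with
variables $y_1,\dots,y_K$ and $o_1,o_2,o_3$, and with the equations
\[
o_1=o_2+o_3,\qquad o_2=o_1+o_3,\qquad o_3=o_1+o_2,
\]
which force $o_1=o_2=o_3=0$. For each $a\le r$, begin with $o_1$ and add to it,
one term at a time, $u^{(k)}_a$ copies of each $y_k$ and finally $o_2$. Introduce
a new variable and a new equation for each partial sum, and let $j_a$ index the
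last of these variables. Let $J$ index all the variables. Each of them occurs in
some equation.

For each $y\in\R^K$ the system has a unique solution $w^*(y)$. It is linear in
$y$, it is nonnegative for $y\ge0$, and $w^*_{j_a}(y)=\sum_ku^{(k)}_ay_k$. Let
$\Delta(w)$ be the sum of $|w_j-w_k-w_l|$ over the equations. By uniqueness,
there is $C\ge1$ such that
\[
\|w-w^*(y)\|_1\le C\Delta(w)\qquad\text{for all }w\in\R^J,
\]
where $y$ denotes the corresponding part of $w$.

Fix an integer $Q>CR$, and let $\mathcal T$ list the triple of each equation $2Q$
times. Let $\sigma_j^0$ be $Q$ times the number of equations that contain
variable $j$. Put $\sigma=\sigma^0+\epsilon$, where $\epsilon$ equals $\tau_a$ at
$j_a$, equals $-b_k$ at the index of $y_k$, and vanishes elsewhere. Then $\sigma$
is positive and bounded for $\tau\in[-R,R]^r$. Since
$2\min(x,x')=x+x'-|x-x'|$, the left side of \eqref{eq:min} minus the right side
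equals
\[
\langle\epsilon,w\rangle+Q\Delta(w)\ \ge\
\sum_{k=1}^Ky_k\bigl(\langle u^{(k)},\tau\rangle-b_k\bigr)+(Q-CR)\Delta(w),
\]
with equality when $w=w^*(y)$. If $\langle u^{(k)},\tau\rangle>b_k$ for all $k$,
this is positive for every nonzero $w\ge0$, because either $y\ne0$ or
$\Delta(w)>0$. If the $k$th inequality fails, then \eqref{eq:min} fails at
$w=w^*(\be_k)$. Lemma~\ref{le:gadget} now gives the theorem, with $\alpha^0$
equal to $\alpha^*$ plus the value of $\sigma$ at $\tau=0$.
\end{proof}

\end{document}
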